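# A Short Proof of the Kamp Theorem for Pomset Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Executions of Higher Dimensional Automata are described by interval pomsets with interfaces. Clement, Erlich and Ledent introduced a temporal logic for these pomsets, together with a Kamp theorem: in bounded dimension, their logic defines the same languages as First Order (FO) logic. We give a short proof of this theorem whose only external ingredient is Kamp's theorem for finite words. It uses no automata, no aperiodicity and no ST-decompositions. We encode a pomset with one letter per slice, and follow an event through the resulting word by an explicit FO formula. Temporal formulas over words are then transferred to pomsets by a single translation, which also repairs the Until case of the original argument.

## 1 Introduction

**Context.** In a Higher Dimensional Automaton (HDA) [15], events have a duration and may overlap. An execution is therefore a labelled interval order, called a *pomset* [8]. Its *dimension* is the largest number of events that run together. Monadic second order logic over such pomsets was studied in [3, 2]. For the first order fragment, Clement, Erlich and Ledent [5] designed a temporal logic $\mathrm{LTL}_{\mathrm{Poms}}$. Their main theorem says that a pomset language of bounded dimension is definable in FO exactly when it is definable in $\mathrm{LTL}_{\mathrm{Poms}}$. It contains Kamp's theorem for finite words [12, 11] as a special case.

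**Contributions: an elementary reduction to words.** We reprove this theorem for arbitrary interfaces and every dimension bound (Theorem 13). As in [5], the proof passes through words:

$$
\text{FO on pomsets}\xrightarrow{\text{Thm. 7}}\text{FO on words}\xrightarrow{\text{Kamp}}\text{LTL on words}\xrightarrow{\text{Prop. 11}}\mathrm{LTL}_{\mathrm{Poms}}\xrightarrow{\text{Prop. 12}}\text{FO on pomsets}.
$$

Two short arguments carry the proof. The first shows that an event can be followed in FO, because two running events never exchange places in the event order (Lemma 6). The second shows that the Until of words is the Until of pomsets, required at every sub-event of the current slice (Lemma 10 and Proposition 11).

**Relationship with the original proof.** The logic, the notions of slice and sub-event, and the cycle of translations above come from [5]. The proofs differ in three respects.

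1. The encoding in [5] rests on gluing and on the existence and uniqueness of sparse starter-terminator (ST) decompositions [9]. It needs coherence conditions and padding by identities. Here the word is read off the precedence order.
2. To follow an event, [5] builds a family of automata, proves them counter-free, and applies the McNaughton–Papert theorem [13]. Here one recursive formula replaces all three steps.
3. A slice occupies two letters in [5], so two mutually recursive translations of LTL are needed. Here one translation suffices. Moreover, the Until case in the arXiv version of [5] assumes that an Until inspects every slice between its endpoints. This can fail (Appendix A.1), and our proof does not use it.

**Other related work.** The interval representation in Lemma 2 is classical [10]. Coding an event by a word position and a bounded index, and translating atomic formulas through a same-event relation, is due to Amrane, Bazille, Fahrenberg and Fortin [3]. The persistence of the event order is also the reason for counter-freeness in [5], in line with the known aperiodicity of monotonic automata (see [4]). Our recursion is modelled on the McNaughton–Yamada construction of regular expressions [14], with a covering condition in place of the star. First order reasoning about non-crossing arcs is familiar from nested words [1]. Erlich, Ledent and Ziemiański [7] recently characterized FO-definable pomset languages by aperiodic categories, relying on results of [5]. We know of no earlier proof of the pomset Kamp theorem besides that of [5].

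**Plan of the paper.** Section 2 fixes the definitions. Section 3 translates FO from pomsets to words. Section 4 presents the temporal logic, and Section 5 proves the theorem. The appendix discusses two points of semantics and is not needed for the proof.

## 2 Preliminaries

### 2.1 Interval pomsets with interfaces

Fix a finite alphabet $\Sigma$ and an integer $k\ge 1$.

**Definition 1 (Pomset).** A *pomset* consists of a finite set $P$ of events, a labelling $\lambda:P\to\Sigma$, and:

- a *precedence order* $<$ that is an interval order: events can be assigned closed real intervals so that $x<y$ iff the interval of $x$ lies strictly to the left of that of $y$;
- an acyclic *event order* $\dashrightarrow$, such that any events $x,y$ satisfy exactly one of $x=y$, $x<y$, $y<x$, $x\dashrightarrow y$, $y\dashrightarrow x$;
- two *interfaces*, namely a set $S$ of $<$-minimal events and a set $T$ of $<$-maximal events.

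Write $x\parallel y$ if neither $x<y$ nor $y<x$. In particular $x\parallel x$. The *dimension* of $P$ is the largest size of a $<$-antichain. On an antichain, $\dashrightarrow$ is total and acyclic, hence a linear order. Pomsets are taken to be non-empty, since [5] defines temporal satisfaction from an initial event.

### 2.2 Slices

Let $D(y)=\{x\mid x<y\}$. In an interval representation, $D(y)$ grows with the left endpoint of $y$. The distinct sets of this form therefore make a chain $\emptyset=D_1\subsetneq\dots\subsetneq D_n$. For an event $x$, define $x^-,x^+\in\{1,\dots,n\}$ by

$$D(x)=D_{x^-},\qquad x^+=\max\{i\mid x\notin D_i\}.$$

The $i$-th *slice* of $P$ is $P_i=\{x\mid x^-\le i\le x^+\}$. Throughout, $n$ denotes the number of slices.

**Lemma 2.** *In every pomset:*

- *(a) $x^-\le x^+$, and $x<y$ iff $x^+<y^-$;*
- *(b) for each $1\le i\le n$ there are events $y,z$ with $y^-=i$ and $z^+=i$;*
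- *(c) $x$ is minimal iff $x^-=1$, and maximal iff $x^+=n$;*
- *(d) the antichains are exactly the subsets of slices.*

*Proof.* We have $x\in D_i$ iff $x^+<i$. Together with $x\notin D(x)$, this gives (a). In (b), $y$ exists by the definition of $D_i$. Take $z\in D_{i+1}\setminus D_i$ if $i<n$, and $z=y$ if $i=n$. Item (c) follows from (a) and (b). Finally, by (a), slices are antichains, and a non-empty antichain is contained in $P_i$, where $i$ is the largest value of $x^-$ on it. ∎

### 2.3 First Order logic and Kamp's theorem

FO over pomsets has variables ranging over events. Its atoms are $a(x)$ for $a\in\Sigma$, $S(x)$, $T(x)$, $x<y$ and $x\dashrightarrow y$. Equality is expressible, by Definition 1.

FO over words has variables ranging over positions, with their order and one predicate per letter. LTL over words is built from letters, Boolean connectives, $\mathsf X$ and $\mathsf U$. The formula $\mathsf X\alpha$ holds at $i$ if position $i+1$ exists and satisfies $\alpha$. The formula $\alpha\mathbin{\mathsf U}\beta$ holds at $i$ if some $j\ge i$ satisfies $\beta$ and every $\ell$ with $i\le\ell<j$ satisfies $\alpha$.

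The following is the only result that we use without proof.

**Theorem 3 (Kamp's theorem for words [12, 11]; see [6]).** *For every FO sentence over a finite alphabet, there is an LTL formula that holds at the first position of exactly those non-empty finite words that satisfy the sentence.*

## 3 First Order logic over pomsets and slice words

### 3.1 Slice words

**Definition 4 (Sub-event, slice word).** A *sub-event* of an event $x$ is a pair $u=(x,i)$ with $x\in P_i$.

- Its *time* is $\tau(u)=i$.
- Its *rank* $\rho(u)\ge1$ is the position of $x$ in the linear order $(P_i,\dashrightarrow)$.
- It is *starting* if $i=x^-$ and $x\notin S$, and *terminating* if $i=x^+$ and $x\notin T$.
- Its *type* consists of $\lambda(x)$ and two bits, which record whether it is starting and whether it is terminating.

The *slice word* of $P$ is $w(P)=w_1\cdots w_n$, where the letter $w_i$ lists the types of the sub-events of time $i$ by increasing rank.

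If $P$ has dimension at most $k$, then $w(P)$ is a word over the finite alphabet $\Gamma_k$ of non-empty lists of at most $k$ types.

**Example 5.** Let $N$ have four events $a,b,c,d$, labelled by their names, and empty interfaces. Let $a<c$, $a<d$, $b<d$ and $a\dashrightarrow b\dashrightarrow c\dashrightarrow d$. The slices are $\{a,b\}$, $\{b,c\}$ and $\{c,d\}$. With a left bullet for "not starting" and a right bullet for "not terminating",

$$w(N)=\begin{bmatrix}a\\ b\bullet\end{bmatrix}\begin{bmatrix}\bullet b\\ c\bullet\end{bmatrix}\begin{bmatrix}\bullet c\\ d\end{bmatrix}.$$

The event $b$ has rank 2 and then rank 1, so ranks alone do not identify events.

A *grid formula* is a first order formula whose variables range over sub-events, with atoms

$$\tau(u)<\tau(v),\qquad \rho(u)=r\quad(1\le r\le k),\qquad w_{\tau(u)}=A\quad(A\in\Gamma_k).$$

A relation on sub-events is *definable* if one grid formula defines it in all pomsets of dimension at most $k$. Types, comparisons of ranks and of times, and equality are Boolean combinations of atoms. As slices are non-empty, grid formulas can also quantify over times, and hence express $\tau(v)=\tau(u)+1$.

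### 3.2 The same-event relation

Write $u\sim v$ if $u$ and $v$ are sub-events of the same event.

**Lemma 6.** *The relation $\sim$ is definable.*

*Proof.* For $0\le r\le k$, write $u\rightsquigarrow_r v$ if $u\sim v$, $\tau(u)<\tau(v)$, and their common event has rank at most $r$ at all times strictly between $\tau(u)$ and $\tau(v)$. Then $u\sim v$ iff $u=v$, $u\rightsquigarrow_k v$ or $v\rightsquigarrow_k u$. We show by induction on $r$ that $\rightsquigarrow_r$ is definable.

*Base case.* Let $i<n$. By Lemma 2(c), $P_i\cap P_{i+1}$ is the set of events of $P_i$ that are not terminating at time $i$. It is also the set of events of $P_{i+1}$ that are not starting at time $i+1$. Both slices order this set by $\dashrightarrow$. Hence $u\rightsquigarrow_0v$ iff $\tau(v)=\tau(u)+1$ and, for some $h$, $u$ is the $h$-th non-terminating sub-event of its slice and $v$ is the $h$-th non-starting sub-event of its slice. The last condition depends only on two letters and two ranks, so it is definable.

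*Inductive step.* Let $r\ge1$ and $\tau(u)<\tau(v)$. The set

$$M=\{u,v\}\cup\{p\mid \rho(p)=r\text{ and }\tau(u)<\tau(p)<\tau(v)\}$$

has at most one element of each time. We claim that $u\rightsquigarrow_r v$ is equivalent to the covering condition

$$\forall i\in[\tau(u),\tau(v))\quad\exists p,q\in M:\qquad p\rightsquigarrow_{r-1}q\ \text{ and }\ \tau(p)\le i<\tau(q).\tag{$*$}$$

This suffices, since $(*)$ is definable by the induction hypothesis. Let $x$ be the event of $u$.

Assume $u\rightsquigarrow_rv$, and list the sub-events of $x$ that lie in $M$ by increasing time. The list runs from $u$ to $v$. Strictly between two consecutive members, $x$ has rank less than $r$. Consecutive members are thus related by $\rightsquigarrow_{r-1}$, which gives $(*)$.

Conversely, assume $(*)$. Let $u'$ be the latest element of $M$ such that $u'=u$ or $u\rightsquigarrow_r u'$, and suppose that $u'\ne v$. Apply $(*)$ to $i=\tau(u')$ to obtain $p$ and $q$, and let $y$ be their event. If $p=u'$, then $u\rightsquigarrow_r q$, because $u'$ equals $u$ or has rank $r$. This contradicts the choice of $u'$. Therefore

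$$\tau(u)\le\tau(p)<\tau(u')<\tau(q)\le\tau(v).$$

At time $\tau(u')$, the event $x$ has rank $r$, while $y$ has rank less than $r$ because $p\rightsquigarrow_{r-1}q$. So $y\dashrightarrow x$, and in particular $p\ne u$. But then, at time $\tau(p)$, the event $y$ has rank $r$, while $x$ has rank at most $r$ because $u\rightsquigarrow_r u'$. This contradicts $y\dashrightarrow x$. Hence $u'=v$, that is, $u\rightsquigarrow_r v$. ∎

### 3.3 Translation of FO formulas from pomsets to slice words

**Theorem 7.** *For every FO sentence $\varphi$ over pomsets, there is an FO sentence $\varphi'$ over $\Gamma_k$ such that $P\models\varphi$ iff $w(P)\models\varphi'$, for all $P$ of dimension at most $k$.*

*Proof.* Let $u,v$ be any sub-events of events $x,y$. By Definition 4 and Lemma 2:

- $\lambda(x)$ is part of the type of $u$;
- $x\in S$ iff no $u'\sim u$ is starting, and $x\in T$ iff no $u'\sim u$ is terminating;
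- $x<y$ iff $\tau(u')<\tau(v')$ for all $u'\sim u$ and $v'\sim v$;
- $x\dashrightarrow y$ iff $\tau(u')=\tau(v')$ and $\rho(u')<\rho(v')$ for some $u'\sim u$ and $v'\sim v$.

These conditions are definable by Lemma 6. Every event has a sub-event, so substituting them for the atoms of $\varphi$ gives an equivalent grid sentence.

Sub-events correspond bijectively to pairs $(i,r)$, where $i$ is a position of $w(P)$ and $1\le r\le|w_i|$. Replace each quantification $\exists u.\,\theta$ by $\bigvee_{r=1}^k\exists i.\,(|w_i|\ge r\wedge\theta)$, with $i$ fresh, reading $\tau(u)$ as $i$ and $\rho(u)$ as $r$ in the $r$-th disjunct. Rank atoms become truth values, and $|w_i|\ge r$ is a disjunction of letter predicates. The result is the required sentence $\varphi'$. ∎

## 4 The Linear Temporal Logic for Pomsets

### 4.1 Syntax and semantics

We first state the logic of [5] in terms of slices, and then match this with its original formulation. For sub-events, put

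$$(x,i)\prec(y,j)\quad\text{iff}\quad x<y\ \text{ or }\ (x=y\text{ and }i<j),$$

and write $u\preccurlyeq v$ for "$u\prec v$ or $u=v$".

**Definition 8 ($\mathrm{LTL}_{\mathrm{Poms}}$ [5]).** The formulas are

$$\varphi,\psi::=a\mid\mathsf s\mid\mathsf t\mid\neg\varphi\mid\varphi\wedge\psi\mid\mathsf{EX}\,\varphi\mid{\downarrow}\varphi\mid{\uparrow}\varphi\mid\varphi\mathbin{\mathsf U}\psi\qquad(a\in\Sigma).$$

Boolean connectives have their usual meaning, and a sub-event $u$ satisfies:

- $a$, $\mathsf s$ or $\mathsf t$ if it is labelled $a$, starting or terminating, respectively;
- $\mathsf{EX}\,\varphi$ if some $v\succ u$ of time $\tau(u)+1$ satisfies $\varphi$;
- ${\downarrow}\varphi$ if there is a sub-event of time $\tau(u)$ and rank $\rho(u)+1$ that satisfies $\varphi$;
- ${\uparrow}\varphi$ if there is a sub-event of time $\tau(u)$ and rank $\rho(u)-1$ that satisfies $\varphi$;
- $\varphi\mathbin{\mathsf U}\psi$ if some $v\succcurlyeq u$ satisfies $\psi$ and every $p$ with $u\preccurlyeq p\prec v$ satisfies $\varphi$.

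We write $P\models\varphi$ if the *initial* sub-event, of time 1 and rank 1, satisfies $\varphi$.

In [5], a sub-event $(x,i)$ is represented by a pair of events $(x,m)$, where $m$ serves as a name for the time $i=m^-$. Names are compared by the FO formulas

$$x<^sy\ :=\ \exists z.\,(x\parallel z\wedge z<y),\qquad x\sim^sy\ :=\ \neg(x<^sy)\wedge\neg(y<^sx).$$

**Lemma 9.** *We have $x<^sy$ iff $x^-<y^-$. Moreover, for $i=m^-$ and $j=q^-$, the two sides of each line below are equivalent. From line 2 on, the pairs on the left are assumed to be sub-events.*

| | With slices | With events |
|---|---|---|
| 1 | $x\in P_i$ | $x\parallel m\wedge\neg(m<^sx)$ |
| 2 | $(x,i)=(y,j)$ | $x=y\wedge m\sim^sq$ |
| 3 | $(x,i)\prec(y,j)$ | $x<y\vee(x=y\wedge m<^sq)$ |
| 4 | $(x,i)\prec(y,j)$ and $j=i+1$ | line 3, and $\neg\exists z.\,(m<^sz<^sq)$ |
| 5 | $(x,i)$ is starting | $\neg S(x)\wedge x\sim^sm$ |
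| 6 | $(x,i)$ is terminating | $\neg T(x)\wedge\neg\exists z.\,(x\parallel z\wedge m<^sz)$ |
| 7 | $\rho(y,i)=\rho(x,i)+1$ | $x\dashrightarrow y\wedge\neg\exists z\in P_i.\,(x\dashrightarrow z\dashrightarrow y)$, using line 1 |

*Proof.* We use Lemma 2 throughout. If $x\parallel z$ and $z<y$, then $x^-\le z^+<y^-$. Conversely, if $x^-<y^-$, any $z$ with $z^+=x^-$ witnesses $x<^sy$.

For line 1, when $x^-\le m^-$, the relation $x\parallel m$ amounts to $m^-\le x^+$. For line 4, $(x,i)\prec(y,j)$ implies $i<j$, and every time has the form $z^-$. For line 6, a witness $z$ gives $i<z^-\le x^+$, and if $i<x^+$ then any $z$ with $z^-=i+1$ is a witness. The other lines restate the definitions. ∎

The right column gives the definitions of [5], with "direct successor" in line 7 taken within the slice (see Appendix A.2). Evaluation in [5] begins at $(x,x)$, where $x$ is the $\dashrightarrow$-least minimal event. By Lemma 2(c), this pair represents our initial sub-event. Definition 8 is therefore the logic of [5].

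### 4.2 Derived operators

Let ${\downarrow}^h$ and ${\uparrow}^h$ denote $h$-fold iteration. As in [5], we can inspect a whole slice in a pomset of dimension at most $k$.

- **Everywhere in the slice.** The formula $[\parallel]\varphi:=\bigwedge_{h=0}^{k-1}(\neg{\downarrow}^h\neg\varphi\wedge\neg{\uparrow}^h\neg\varphi)$ holds at $u$ iff all sub-events of time $\tau(u)$ satisfy $\varphi$.
- **Current letter.** A type is expressed by the conjunction of a label, of $\mathsf s$ or $\neg\mathsf s$, and of $\mathsf t$ or $\neg\mathsf t$. For $A=(\theta_1,\dots,\theta_h)\in\Gamma_k$, the following formula holds at $u$ iff $w_{\tau(u)}=A$:

$$\chi_A:=[\parallel]\Big(\neg{\uparrow}\top\Rightarrow\big(\neg{\downarrow}^h\top\wedge\textstyle\bigwedge_{r=1}^h{\downarrow}^{r-1}\theta_r\big)\Big).$$

## 5 Expressivity

It remains to compare the partial order $\prec$ with the linear order of times. An Until may skip a slice. Item (c) below says that, for any given slice, a suitable starting point prevents this.

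**Lemma 10.** *In every pomset:*

- *(a) if $u\prec v$, then $\tau(u)<\tau(v)$;*
- *(b) if $\tau(u)\le j\le n$, then some $v\succcurlyeq u$ has time $j$;*
- *(c) if $1\le i\le\ell\le n$, then there is a sub-event $u$ of time $i$ such that, for every $v\succcurlyeq u$ with $\tau(v)>\ell$, some $p$ of time $\ell$ satisfies $u\preccurlyeq p\prec v$.*

*Proof.* Item (a) follows from Lemma 2(a). The events chosen below exist by Lemma 2(b).

For (b), let $x$ be the event of $u$. If $j\le x^+$, take $v=(x,j)$. Otherwise take $v=(y,j)$ with $y^-=j$, so that $x<y$.

For (c), choose $z$ with $z^+=\ell$. If $z^-\le i$, let $x=z$. Otherwise choose $x$ with $x^+=i$, so that $x<z$. In both cases, $u=(x,i)$ satisfies $u\preccurlyeq(z,\ell)$ and $x^+\le\ell$. Now let $v=(y,j)\succcurlyeq u$ with $j>\ell$. Then $y\ne x$, so $x<y$. If $y^-\le\ell$, take $p=(y,\ell)$. Otherwise $z<y$, and we take $p=(z,\ell)$. ∎

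**Proposition 11.** *For every LTL formula $\alpha$ over $\Gamma_k$, there is an $\mathrm{LTL}_{\mathrm{Poms}}$ formula $\widehat\alpha$ such that, in every pomset $P$ of dimension at most $k$, a sub-event $u$ satisfies $\widehat\alpha$ iff position $\tau(u)$ of $w(P)$ satisfies $\alpha$.*

*Proof.* Let the translation commute with Boolean connectives, and set

$$\widehat A=\chi_A,\qquad\widehat{\mathsf X\alpha}=\mathsf{EX}\,\widehat\alpha,\qquad\widehat{\alpha\mathbin{\mathsf U}\beta}=[\parallel](\widehat\alpha\mathbin{\mathsf U}\widehat\beta).$$

We argue by induction on the formula. Letters and Boolean connectives are immediate, and the case of $\mathsf X$ follows from Lemma 10(b).

Suppose that $\alpha\mathbin{\mathsf U}\beta$ holds at position $i$, with witness $j$. Given any $u$ of time $i$, Lemma 10(b) provides $v\succcurlyeq u$ of time $j$, which satisfies $\widehat\beta$. By Lemma 10(a), every $p$ with $u\preccurlyeq p\prec v$ has $i\le\tau(p)<j$, and so satisfies $\widehat\alpha$. Thus all sub-events of time $i$ satisfy $\widehat\alpha\mathbin{\mathsf U}\widehat\beta$.

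Conversely, suppose that they all do. Then $\beta$ holds at some position $j\ge i$, and we take the least one. For $i\le\ell<j$, choose $u$ by Lemma 10(c), and let $v$ witness $\widehat\alpha\mathbin{\mathsf U}\widehat\beta$ at $u$. By minimality of $j$, we have $\tau(v)\ge j>\ell$. Hence $u\preccurlyeq p\prec v$ for some $p$ of time $\ell$. This $p$ satisfies $\widehat\alpha$, so $\alpha$ holds at $\ell$. Therefore $\alpha\mathbin{\mathsf U}\beta$ holds at $i$. ∎

The way back to FO is the standard translation, as in [5].

**Proposition 12.** *Every $\mathrm{LTL}_{\mathrm{Poms}}$ formula $\psi$ is equivalent, over all pomsets, to an FO sentence.*

*Proof.* We construct by induction an FO formula $\psi^*(x,m)$ which, whenever $(x,m^-)$ is a sub-event, holds iff this sub-event satisfies $\psi$. The clauses of Definition 8 use only labels, Boolean connectives, quantifiers over sub-events, and the relations of Lemma 9. Replace each relation by its formula in the table. Replace each quantifier by quantifiers over a pair of events guarded by line 1, keeping the same name $m$ in the clauses for $\downarrow$ and $\uparrow$. This is correct because every time has a name, by Lemma 2(b). With $\min(x):=\neg\exists z.\,z<x$, the required sentence is

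$$\exists x.\,\big(\min(x)\wedge\neg\exists y.\,(\min(y)\wedge y\dashrightarrow x)\wedge\psi^*(x,x)\big).\qquad∎$$

**Theorem 13 (Kamp theorem for pomsets [5]).** *Let $L$ be a set of pomsets of dimension at most $k$. The following are equivalent.*

1. *There is an FO sentence $\varphi$ with $L=\{P\mid P\models\varphi\}$.*
2. *There is an $\mathrm{LTL}_{\mathrm{Poms}}$ formula $\psi$ with $L=\{P\mid P\models\psi\}$.*

*In both statements, $P$ ranges over pomsets of every dimension.*

*Proof.* Proposition 12 shows that 2 implies 1. Assume 1. Apply Theorem 7 to $\varphi$, then Theorem 3 to obtain an LTL formula $\alpha$, and then Proposition 11. A pomset of dimension at most $k$ satisfies $\widehat\alpha$ iff it belongs to $L$. To exclude the other pomsets, let

$$\delta_k:=\neg\Big(\top\mathbin{\mathsf U}\textstyle\bigvee_{h=0}^k({\uparrow}^h\top\wedge{\downarrow}^{k-h}\top)\Big).$$

In any pomset, the disjunction holds at a sub-event iff its slice has more than $k$ events. By Lemma 10(b), every slice can be reached from the initial sub-event. So, by Lemma 2(d), $P\models\delta_k$ iff $P$ has dimension at most $k$. The formula $\psi=\delta_k\wedge\widehat\alpha$ defines $L$. ∎

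## 6 Conclusion and future work

The Kamp theorem for pomsets follows from the one for words by two elementary properties of slices. The event order is the same in every slice, which makes the same-event relation first order. Every slice is the first slice of some event and the last slice of some event, which lets the pomset modalities simulate those of words.

All the translations constructed here are explicit, but we have not optimized their size. In particular, $[\parallel]$ copies its argument. It would be useful to know whether Proposition 11 admits a translation of polynomial size when $[\parallel]$ is not a primitive operator.

## Appendix A. Discussion: two points of semantics

### A.1 Why Until is required of a whole slice

Consider the pomset $N$ of Example 5, with slice word $w_1w_2w_3$. We have $(a,1)\prec(d,3)$, but no sub-event of time 2 lies between them, since $b\parallel a$ and $c\parallel d$. Thus $N\models\chi_{w_1}\mathbin{\mathsf U}\chi_{w_3}$, although $w(N)$ does not satisfy $w_1\mathbin{\mathsf U}w_3$. The operator $[\parallel]$ corrects this, because the Until fails at $(b,1)$.

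The same example affects the translation of Until in [5], whose correctness proof asserts that every intermediate slice contains an intermediate sub-event. The sparse ST-decomposition $Q_1\cdots Q_6$ of $N$ has six distinct letters, two per slice. It falsifies $(Q_1\vee Q_2)\mathbin{\mathsf U}Q_5$. However, the translation of this formula given in [5] holds at $(a,1)$, with witness $(d,3)$. The statement of the main theorem is unaffected, as Theorem 13 shows.

### A.2 Why direct successors are taken within a slice

The explanations and derived operators of [5] use $\downarrow$ and $\uparrow$ to move between neighbours in a slice, as in Definition 8. The FO formulas for these modalities in its appendix omit the restriction $z\in P_i$ from line 7 of Lemma 9. This restriction is necessary for the theorem.

Indeed, take a pomset with two slices, listed in event order as $(x,y,e)$ and $(x,z,y)$. Without the restriction, the only direct successor of $x$ would be $z$, which is not in the first slice. No modality could then lead from $(x,1)$ to another sub-event of time 1, and no modality goes back in time. No temporal formula would depend on the label of $e$, which FO can test.
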